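\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{^{\top}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cl}{cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Universality of classes of symmetric $p$-adic matrices]{On the universality of equivalence classes of random symmetric $p$-adic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kovaleva computed the distribution of the canonical form of a Haar random symmetric matrix over $\ZZ_p$ for odd $p$. We extend her formula to general independent entries, with an optimal error term. The comparison with the Haar model holds modulo any fixed integer, even or odd, and down to the exact sparsity threshold. In particular, we confirm her prediction that the joint law of the discriminant and the Hasse invariant is universal.
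\end{abstract}
\maketitle

\section{Introduction}

Let $S_n(\mathcal R)$ denote the symmetric $n\times n$ matrices over a commutative ring $\mathcal R$. We write $A\sim B$ if $B=UAU\T$ for some $U\in\GL_n(\mathcal R)$, and $\cl A$ for the class of $A$. Let $p$ be an odd prime with quadratic character $\chi$. A non-singular class in $S_n(\ZZ_p)$ has a canonical representative $\Sigma S$, where $\Sigma=\diag(p^{k_1},\ldots,p^{k_n})$, $k_1\le\ldots\le k_n$, and $S$ is a diagonal matrix of units. The class is determined by the multiplicities $m_k=\#\{i:k_i=k\}$ and the signatures $s_k=\chi(\prod_{k_i=k}S_{ii})$. The main theorem of Kovaleva \cite[Theorem 1.1]{Kov} states that its Haar measure is
\begin{equation}\label{kov}
\frac{\pi_n}{\alpha_{m_0}^{s_0}\alpha_{m_1}^{s_1}\cdots}\prod_{j=1}^n p^{-k_j(n-j+1)}\,,
\end{equation}
where $\pi_n=\prod_{i=1}^n(1-p^{-i})$, $\alpha_m^s=p^{-m(m-1)/2}|\mathrm O_m^s(\FF_p)|$, and $\mathrm O_m^s$ is the orthogonal group of an $m$-dimensional form with $\chi(\det)=s$. She deduced the distribution of $\QQ_p$-classes, and predicted that its limit as $n\to\infty$ is the same for a wide range of independent entries \cite[Section 3.2]{Kov}.

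Universality has been studied mainly for coarser invariants. Suppose that the entries are independent, and that none lies in a given residue class mod $p$ with probability above $1-\eps$. For fixed $\eps>0$, Wood \cite{Wood} proved that the cokernel has the same limiting law as in the Haar model, and Hodges \cite{Hod} included its duality pairing. Ferber, Jain, Sah, and Sawhney \cite{FJSS} obtained an error term $O(e^{-cn})$ for the rank of a sign matrix modulo an odd prime, and Shen \cite{Shen} obtained one for the cokernel with its pairing. In both works $c$ is a small unspecified constant. Jung, Lee, and Yu \cite{JLY} treated the cokernel, without a rate, for $\eps=a\log n/n$ with any fixed $a>1$. None of these invariants detects $s_0$, so none of them determines the $\ZZ_p$-class or the $\QQ_p$-class. For finer invariants of non-symmetric matrices, see Lvov \cite{Lvov}.

In this paper we treat the class itself, and find the true size of the error. Fix an integer $N\ge2$ with least prime factor $p$. Let $n\ge2$, and let $X=(\xi_{ij})\in S_n(\ZZ/N)$ have independent entries on and above the diagonal, not necessarily identically distributed. With $\ell$ running over the prime factors of $N$, put
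\[
\lambda=\max_{i<j,\ \ell}\ \max_{a\in\FF_\ell}\PP\{\xi_{ij}\equiv a \bmod \ell\}\,,\qquad
\gamma=\max_{i<j,\ \ell}\ \sum_{a\in\FF_\ell}\PP\{\xi_{ij}\equiv a\bmod \ell\}^2\,,
\]
so that $1/p\le\gamma\le\lambda$. Call a symmetric matrix \emph{even} if its diagonal entries are multiples of $2$ in $\ZZ/N$. Let $Y$ be the sum of $X$ and an independent uniformly random even matrix. For odd $N$ the matrix $Y$ is uniform on $S_n(\ZZ/N)$. For even $N$ it retains from $X$ only the diagonal mod $2$.

\begin{thm}\label{main}
There are constants $C,C_0$, depending only on $N$, such that the total variation distance between the classes of $X$ and $Y$ satisfies
\[
d_{TV}(\cl X,\cl Y)\le C\Delta\,,\qquad \Delta:=n\lambda^n+n^2\gamma^n+p^{-n/2}n^{C_0\log n}\,.
\]
If $N$ is even and each $\xi_{ii}$ is even with probability at most $\lambda$, then $Y$ may be replaced by a uniform element of $S_n(\ZZ/N)$.
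\end{thm}

\begin{cor}\label{formula}
Let $p$ be odd, $k\ge1$, and let $X\in S_n(\ZZ_p)$ have independent entries on and above the diagonal. With $\Delta$ defined for $N=p^k$,
\[
\sum_{(\Sigma,S):\ k_n<k}\bigg|\PP\{X\sim\Sigma S\}-\frac{\pi_n}{\alpha_{m_0}^{s_0}\alpha_{m_1}^{s_1}\cdots}\prod_{j=1}^n p^{-k_j(n-j+1)}\bigg|\ll_{p,k}\Delta\,.
\]
\end{cor}

The rank and the cokernel with its pairing are functions of the class, so for a fixed modulus Theorem \ref{main} also sharpens the error terms of \cite{FJSS,Shen}. The diagonal is arbitrary, so adjacency matrices of random graphs are covered.

The first two terms of $\Delta$ correspond to a zero row and to a pair of proportional rows. The third comes from the signatures. The next theorem shows that all three are needed, even for a single class, and that only the constants can be improved.

\begin{thm}\label{sharp}
Let $N=p$ be an odd prime, and let the $\xi_{ij}$, $i\le j$, be independent copies of a variable $\xi$ whose law may depend on $n$. Fix $s\in\{\pm1\}$, put $P_n=\PP\{\chi(\det X)=s\}$, and let $n\to\infty$.
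\begin{enumerate}[(a)]
\item Suppose that $n\lambda^n\to0$, $\liminf\lambda>p^{-1/2}$, and either $\PP\{\xi=0\}=\lambda$ or $\gamma=\lambda$. Then $\pi_n/\alpha_n^s-P_n\asymp n\lambda^n+n^2\gamma^n$. If $\xi$ is uniform on $\{\pm1\}$ and $p\ge5$, then
\[
P_n=\frac{\pi_n}{\alpha_n^s}\Big(1-(1+o(1))\,n^22^{-n}\Big)\,.
\]
\item Let $\xi$ be $0$ with a fixed probability $u>0$ and uniform on $\FF_p$ otherwise, and suppose that $\lambda<p^{-1/2}$. Then $|P_n-\pi_n/\alpha_n^s|\ge p^{-n/2}n^{c\log n}$ for some $c>0$ and all large even $n$.
\end{enumerate}
\end{thm}

For the entire $p$-adic class we obtain the exact range of universality.

\begin{thm}\label{threshold}
Let $P$ be a finite set of primes, and let $X_n\in S_n(\prod_{\ell\in P}\ZZ_\ell)$ have independent entries on and above the diagonal. Let $1-\eps_n$ be the largest probability with which an entry lies in a given residue class modulo a prime in $P$. If
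\begin{equation}\label{cond}
n\eps_n-\log n\to+\infty\,,
\end{equation}
then the total variation distance between $\cl X_n$ and the class of a Haar random symmetric matrix tends to $0$. If the entries of each $X_n$ are identically distributed, then \eqref{cond} is also necessary.
\end{thm}

The $\QQ_p$-class is a function of the $\ZZ_p$-class. Hence the Haar limit computed in \cite[Section 3.2]{Kov} is universal, as predicted there.

\begin{cor}
Assume \eqref{cond}. The $\QQ_\ell$-classes of $X_n$, $\ell\in P$, are asymptotically independent and distributed as in the Haar model. For odd $p\in P$, the discriminant $d\in\QQ_p^\times/(\QQ_p^\times)^2$ and the Hasse invariant $c\in\{\pm1\}$ satisfy
\[
\lim_{n\to\infty}\PP\{d(X_n)=a,\ c(X_n)=b\}=
\begin{cases}
\frac{p}{4(p+1)}+\frac b4\prod_{i\ge1}\frac{1-p^{1-2i}}{1-p^{-2i}}\,,&\text{if $a$ has even valuation}\,;\\[4pt]
\frac{1}{4(p+1)}\,,&\text{if $a$ has odd valuation}\,.
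\end{cases}
\]
\end{cor}

Our constants depend on $N$, so we do not obtain the error $O(\Delta)$ in Theorem \ref{threshold}. Such a bound would imply that a symmetric sign matrix is singular over $\QQ$ with probability $O(n^22^{-n})$. We do not address that problem; see \cite{CJMS,OAI}.

The proof replaces the moments of the cokernel by the Gauss sums of $X$ with values in all finite quadratic forms. These sums see the whole class. They also see the parity of the corank, which allows a polynomial of degree $r$ in them to vanish at $2r$ consecutive coranks. As a result, a bounded class function can be approximated in mean to within $e^{-cr^2}$ by Gauss sums of rank at most $r$. This is fast enough that only ranks $O(\sqrt{\log(1/\Delta)})$ matter, and in that range we estimate the expectations sharply. The outcome is an expansion valid to any power of $\Delta$ (Theorem \ref{expansion}).

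Several ingredients have precedents. The use of Gauss sums as invariants of $p$-adic forms goes back to Minkowski; see O'Meara \cite{OM}. For the duality between symmetric matrices and quadratic forms over finite fields, see Schmidt \cite{Sch}. Products vanishing at powers of $p$ are used in the moment problem in \cite{Wood}. Closest to Section \ref{means} is \cite{JLY}, where the moments are written as sums over a hyperbolic module and the main term comes from its maximal isotropic subgroups.

\section{Preliminaries}

Write $S_n=S_n(\ZZ/N)$ and $\psi(y)=\exp(2\pi iy/N)$. Unless stated otherwise, implied constants and the positive constants $C,c$ depend only on $N$, and unnumbered constants may change from line to line. Let $\nu_\ell(A)$ be the corank of $A$ mod $\ell$, and let $\nu=\max_{\ell\mid N}\nu_\ell$. Let $\mu$ and $\mu_0$ be the uniform probability measures on $S_n$ and on its subgroup of even matrices. For a function $F$ on $S_n$ put
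\[
\|F\|=\EE_\mu|F|+\EE_{\mu_0}|F|\,.
\]

\begin{lem}\label{moments}
For any set $P$ of prime factors of $N$ and any integers $j,\rho\ge0$,
\[
\Big\|N^{\rho\nu}\prod_{\ell\in P}\ell^{j\nu_\ell}\Big\|\ll e^{C\rho(j+\rho)}\prod_{\ell\in P}\ell^{j(j+1)/2}\,.
\]
\end{lem}
\begin{proof}
Under either measure the reductions mod $\ell$ are independent uniform symmetric or alternating matrices. There are at most $4\ell^{v(n-v)}$ subspaces of $\FF_\ell^n$ of dimension $v$, and each lies in the kernel with probability at most $\ell^{-v(n-v)-v(v-1)/2}$. Thus
\begin{equation}\label{tail}
\PP\{\nu_\ell\ge v\}\le4\ell^{-v(v-1)/2}\,.
\end{equation}
Since $iv-v(v-1)/2=i(i+1)/2-(v-i)(v-i-1)/2$, we get $\EE\,\ell^{i\nu_\ell}\ll\ell^{i(i+1)/2}$ for all integers $i\ge0$. It remains to use $N^{\rho\nu}\le\prod_\ell\ell^{\lceil\log_2N\rceil\rho\nu_\ell}$.
\end{proof}

Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The following standard fact is all we need from the classification of lattices.

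\begin{lem}\label{split}
Let $A\in S_n$, $\nu(A)+3\le n'\le n$ and $n'\equiv n\bmod2$. Then $A\sim J^{\oplus(n-n')/2}\oplus A'$ for some $A'\in S_{n'}$.
\end{lem}
\begin{proof}
By induction and the Chinese remainder theorem, it suffices to split $J$ off a matrix $A\in S_n(\ZZ_\ell)$ of rank at least $5$ mod $\ell$. There is a sublattice $\Lambda$ of rank $4$ on which $A$ is unimodular and $v\T Av/2$ is integral. For odd $\ell$ this follows by diagonalising. For $\ell=2$, restrict $A$ mod $2$ to the kernel of the linear map $v\mapsto v\T Av$. The restriction is alternating of rank at least $3$, hence at least $4$, and we lift a non-degenerate subspace of dimension $4$.

By the Chevalley--Warning theorem and Hensel's lemma, $v\T Av/2$ has a primitive zero $v\in\Lambda$. Choose $z\in\Lambda$ with $v\T Az=1$. Then $v$ and $z-(z\T Az/2)v$ have Gram matrix $J$, and span an orthogonal direct summand.
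\end{proof}

By a \emph{form} we mean a finite $\ZZ/N$-module $H$ with a map $q:H\to\ZZ/N$ such that $q(ax)=a^2q(x)$ and $b(x,y)=q(x+y)-q(x)-q(y)$ is bilinear. Its \emph{rank} $\rho=\rho(H)$ is the least number of generators of $H$. Subgroups have rank at most $\rho$, so there are at most $N^{\rho^2}$ of them. Taking orthogonal complements with respect to $b$, put
\[
R=H^\perp\,,\qquad w=w_H=(|H||R|)^{1/2}\,.
\]
The pairing on $H/R$ is perfect, so for $R\subseteq K\subseteq H$ we have
\begin{equation}\label{dual}
K^\perp/R\cong\Hom(H/K,\ZZ/N)\,,\qquad |K||K^\perp|=w^2\,.
\end{equation}
On $R$ the map $q$ is additive, and $2q(x)=b(x,x)=0$. Call $H$ \emph{reduced} if $q$ is injective on $R$. In that case either $R=0$, or $N$ is even and $R=\{0,z\}$ with $q(z)=N/2$.

For $A=(a_{ij})\in S_n$ and $x\in H^n$ let
\[
A[x]=\sum_ia_{ii}q(x_i)+\sum_{i<j}a_{ij}b(x_i,x_j)\,.
\]
Let $H_*^n$ be the set of tuples whose coordinates generate $H$. Define the Gauss sums
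\[
\Gamma_H(A)=w^{-n}\sum_{x\in H^n}\psi(A[x])\,,\qquad \Gamma_H^*(A)=w^{-n}\sum_{x\in H^n_*}\psi(A[x])\,.
\]
We have $(UAU\T)[x]=A[U\T x]$, as one checks on the matrices $A=zz\T$, which span $S_n$. So both sums are class functions. M\"obius inversion over the subgroups of $H$ gives
\begin{equation}\label{mobius}
\Gamma_H^*=\sum_{K\subseteq H}\mathfrak m(K)\,(w_K/w_H)^n\,\Gamma_K\,.
\end{equation}
Here $\mathfrak m(K)=\prod_\ell(-1)^{j_\ell}\ell^{j_\ell(j_\ell-1)/2}$ if $H/K\cong\prod_\ell\FF_\ell^{j_\ell}$, and $\mathfrak m(K)=0$ otherwise. In particular $\sum_K|\mathfrak m(K)|\le N^{2\rho^2}$. Also $w_K^2=|K||K\cap K^\perp|\le|K+R||K^\perp|=w_H^2$. If $R\not\subseteq K$, both factors are smaller by a factor of at least $2$, so $w_K\le w_H/2$.

The characters of $S_n$ are $A\mapsto\psi(\sum_{i\le j}a_{ij}t_{ij})$, indexed by the quadratic forms $T(z)=\sum_{i\le j}t_{ij}z_iz_j$ on $V=(\ZZ/N)^n$. Each $T$ descends to a reduced form on $H_T=V/\{z\in V^\perp:T(z)=0\}$. In particular, there are at most $N^{\rho^2}$ reduced forms of rank $\rho$ up to isomorphism. The character $\psi(A[x])$ corresponds to $T_x(z)=q(\sum z_ix_i)$.

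We say that a function on $S_n$ has \emph{degree} at most $d$ if it is a combination of characters with $\rho(H_T)\le d$. Thus $\Gamma_H$ has degree at most $\rho(H)$. The group $H_{T+T'}$ is a subquotient of $H_T\oplus H_{T'}$, so the degree of a product is at most the sum of the degrees.

\begin{lem}\label{gauss}
For every form $H$ of rank $\rho$,
\[
\Gamma_H(J\oplus A)=\Gamma_H(A)\,,\qquad |\Gamma_H(A)|\le N^{\rho(\nu(A)+4)/2}\,.
\]
The functions $\ell^{\nu_\ell}$ and $(-\ell)^{\nu_\ell}$ have degree at most $2$.
\end{lem}
\begin{proof}
The sum $\Gamma_H$ is multiplicative under $\oplus$, and $\Gamma_H(J)=w^{-2}|H||R|=1$. By Lemma \ref{split} we may therefore assume that $n\le\nu(A)+4$, and then the trivial bound $|H|^{n/2}$ suffices.

For $H=\FF_\ell^2$ with $q(u,v)=(N/\ell)uv$ we have $A[x]=(N/\ell)u\T Av$, where $x_i=(u_i,v_i)$. Hence $\Gamma_H=\ell^{\nu_\ell}$. For $H=\FF_{\ell^2}$ with $q(z)=(N/\ell)z\bar z$, the quantity $A[x]$ is $N/\ell$ times a Hermitian form of rank $n-\nu_\ell$. In a suitable basis this form is a sum of $n-\nu_\ell$ norms. As $\sum_z\psi(q(z))=1-(\ell+1)=-\ell$, we get $\Gamma_H=(-1)^n(-\ell)^{\nu_\ell}$.
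\end{proof}

\begin{lem}\label{fourier}
Every class function $f$ on $S_n$ has a unique expansion $f=\sum_Hf_H\Gamma_H^*$ over the isomorphism classes of reduced forms of rank at most $n$. With $\rho=\rho(H)$,
\begin{equation}\label{coef}
f_H=\frac{|H|^n|R|^n}{|\Aut H|\,|H^n_*|}\,\EE_\mu\big[f\,\overline{\Gamma_H^*}\big]\,,\qquad |f_H|\ll N^{4\rho^2}\|N^{\rho\nu}f\|\,,
\end{equation}
where $\Aut H$ is the group of automorphisms preserving $q$. If $f$ has degree at most $d$, then $f_H=0$ for $\rho>d$.
\end{lem}
\begin{proof}
The map $x\mapsto T_x$ from $H^n_*$ onto $\{T:H_T\cong H\}$ is $|\Aut H|$-to-one. Its image is a single orbit, because $\GL_n(\ZZ/N)$ acts transitively on the surjections $V\to H$. The Fourier transform of $f$ is constant on orbits, so everything except the bound follows from the orthogonality of characters.

For the bound, note that $|H^n_*|\ge|H|^n\prod_\ell\prod_{i\ge1}(1-\ell^{-i})\gg|H|^n$. Suppose that $R=\{0,z\}$ and some $a_{ii}$ is odd. If $R\subseteq K$, the substitution $x_i\mapsto x_i+z$ changes the sign of $\Gamma_K(A)$, which therefore vanishes. The other subgroups $K$ have $w_K\le w_H/2$. So in all cases \eqref{mobius} and Lemma \ref{gauss} give
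\[
|R|^n|\Gamma_H^*(A)|\le N^{4\rho^2+\rho\nu(A)}\big(1+|R|^n\mathbf 1\{A\text{ is even}\}\big)\,.
\]
For even $N$ the even matrices have $\mu$-measure $2^{-n}$, and the bound follows.
\end{proof}

\section{Distribution of equivalence classes for general entries}

\subsection{Approximation by Gauss sums}

\begin{prop}\label{sandwich}
Let $f$ be a class function on $S_n$ with $|f|\le1$, and let $1\le k\le n-4$. There are class functions $g,h$ of degree $O(k)$ such that $|f-g|\le h$ everywhere, and for all integers $\rho\ge0$
\[
\|N^{\rho\nu}h\|\ll2^{-k^2/4}e^{C\rho(k+\rho)}\,.
\]
\end{prop}
\begin{proof}
We first build a cut-off. For an integer $r\ge1$ to be chosen below, put $\kappa=\prod_\ell\kappa_\ell$, where
\[
\kappa_\ell=\prod_{\substack{k<i\le k+2r\\ i\equiv\nu_\ell\bmod2}}\big(1-\ell^{\nu_\ell-i}\big)\,.
\]
According to the parity of $\nu_\ell$, this equals $Q_0(\ell^{\nu_\ell})$ or $Q_1(\ell^{\nu_\ell})$, for two polynomials of degree $r$. So
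\[
2\kappa_\ell=(Q_0+Q_1)(\ell^{\nu_\ell})+(-1)^{\nu_\ell}(Q_0-Q_1)(\ell^{\nu_\ell})\,.
\]
Since $Q_0(0)=Q_1(0)=1$, this is a polynomial of degree at most $r$ in $\ell^{\nu_\ell}$ and $(-\ell)^{\nu_\ell}$. By Lemma \ref{gauss}, $\kappa_\ell$ has degree at most $2r$. We have $1/2\le\kappa_\ell\le1$ if $\nu_\ell\le k$, and $\kappa_\ell=0$ if $k<\nu_\ell\le k+2r$. Finally,
\begin{equation}\label{cut}
|\kappa_\ell|\le\ell^{r\nu_\ell-r^2}\le\ell^{2r\nu_\ell-3r^2}\qquad\text{if }\nu_\ell>k+2r\,.
\end{equation}

Next we interpolate $f/\kappa$ on the set $\{\nu\le k\}$. Choose $n'\in\{k+3,k+4\}$ with $n'\equiv n\bmod2$. Define a class function on $S_{n'}$ by $F(A')=(f/\kappa)(J^{\oplus(n-n')/2}\oplus A')$ if $\nu(A')\le k$, and $F(A')=0$ otherwise. Then $|F|\ll1$. By Lemma \ref{fourier} and \eqref{mobius}, both in dimension $n'$,
\[
F=\sum_Ka_K\Gamma_K\,,\qquad\rho(K)\le n'\,,\qquad\sum_K|a_K|\le e^{Ck^2}\,.
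\]
Let $\tilde F$ be the same combination of Gauss sums, evaluated on $S_n$. It has degree at most $n'$. By Lemmas \ref{split} and \ref{gauss}, $\tilde F=f/\kappa$ where $\nu\le k$, and $|\tilde F|\le2^{C_1k\nu}$ where $\nu>k$. Here $C_1$ is a positive integer depending only on $N$, and in particular not on $r$.

Take $r=10C_1k$ and $j=2r+C_1k$, and set
\[
g=\kappa\tilde F\,,\qquad h=\sum_\ell\ell^{k\nu_\ell-k^2}+\sum_{P\ne\emptyset}\prod_{\ell\in P}\ell^{j\nu_\ell-3r^2}\,,
\]
where $P$ runs over sets of prime factors of $N$. Both functions have degree $O(k)$, and $g=f$ where $\nu\le k$. Where $\nu>k$, the first sum is at least $1\ge|f|$, and by \eqref{cut} the term with $P=\{\ell:\nu_\ell>k\}$ is at least $|g|$. Thus $|f-g|\le h$. The required estimate follows from Lemma \ref{moments}, because $k(k+1)/2-k^2\le(1-k^2)/4$ and $j(j+1)/2-3r^2\le-r^2/2$.
\end{proof}

\subsection{Mean values of Gauss sums}\label{means}

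Put $\eps=1-\lambda$ and $c_0=4/N^2$. We fix the constant $C_0$ in the definition of $\Delta$ so that for all $n\ge2$
\begin{equation}\label{C0}
\sum_{v\ge0}(pn)^ve^{-c_0v(v-1)/80}\le n^{C_0\log n}\,.
\end{equation}
Let $D=\log(1/\Delta)$, and for a reduced form $H$ write
\[
Z_H=\EE\,\Gamma_H^*(X)=w^{-n}\sum_{x\in H^n_*}\Phi(x)\,,\qquad\Phi(x)=\EE\,\psi(X[x])\,.
\]

\begin{prop}\label{key}
There is $c_2=c_2(N)>0$ with the following property. Let $B\ge1$, and let $D$ be sufficiently large in terms of $N$ and $B$. Then every reduced form $H$ with $b\ne0$ and rank $\rho\le B\sqrt D$ satisfies
\[
|Z_H|\ll N^{3\rho^2}\min\{\Delta,\Delta^{c_2\rho}\}\,.
\]
\end{prop}

We keep these hypotheses throughout the subsection, and $o(\cdot)$ refers to $D\to\infty$ with $N,B$ fixed. Put $t=\eps n$ and $m_*=nt^{-2/3}$. Since $\Delta\ge\lambda^n$ and $\log(1/\lambda)\le\eps/\lambda\le p\eps$, we have $D\le pt$. Therefore
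\begin{equation}\label{small}
n\ge t\to\infty\,,\qquad\log|H|=O_B(\sqrt D)=O_B(\sqrt t)\,,\qquad\sum_{m\le2m_*}\binom nm|H|^m=e^{o(n)}\,.
\end{equation}
We call the case $\eps\ge1/40$ \emph{dense} and the case $\eps<1/40$ \emph{sparse}, and put
\[
\mathcal E=\begin{cases}p^{-n/2}n^{C_0\log n}\,,&\text{in the dense case}\,;\\ e^{-n/30}\,,&\text{in the sparse case}\,.\end{cases}
\]
In both cases $\mathcal E\le\Delta$. In the sparse case $\mathcal E=o(\lambda^n)$, as $e^{-1/30}<39/40$.

Let $\xi$ be an off-diagonal entry, $\xi'$ an independent copy, and $\phi_\xi(y)=\EE\,\psi(\xi y)$. For $y\ne0$ we have $1-|\phi_\xi(y)|^2\ge8N^{-2}\PP\{(\xi-\xi')y\ne0\}\ge8\eps/N^2$. This gives the usual bound (compare \cite[Lemma 4.2]{Wood})
\begin{equation}\label{char}
|\phi_\xi(y)|\le\sigma:=e^{-c_0\eps}\qquad(y\ne0)\,.
\end{equation}

Attach to $x\in H^n_*$ the graph on $\{1,\ldots,n\}$ in which distinct $i,j$ are adjacent when $b(x_i,x_j)\ne0$. If it has $E$ edges, then $|\Phi(x)|\le\sigma^E$. Fix $\zeta\in(0,1/4]$ with $(p+1)^{1/2-\zeta}\ge p^{1/2}$, and then $\eta=\eta(N)\in(0,1)$ so small that for large $D$
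\begin{equation}\label{record}
|H|\sum_{i\le\eta n+1}\binom niN^i\le2^{\zeta n}\,.
\end{equation}
Call an index \emph{heavy} if its degree exceeds $\eta n$, and \emph{light} otherwise. We say that $x$ has \emph{type} $(m,K)$ if it has $m$ heavy indices, and its light coordinates together with $R$ generate the subgroup $K$. Put $K_0=K\cap K^\perp$ and
\[
d_K=[K:K_0][K^\perp:K_0]=w^2/|K_0|^2\,,\qquad W(m,K)=w^{-n}\sum_{x\text{ of type }(m,K)}|\Phi(x)|\,.
\]
We have $d_K=1$ exactly when $K$ is \emph{Lagrangian}, that is $K=K^\perp$. Otherwise $d_K\ge p$. Let $c_1=c_0\eta/8$ and $\tau=e^{-2c_1t}$.

\begin{lem}\label{count}
If the type $(m,K)$ occurs, then $m+\log_2d_K\ge\rho/3$ and
\[
W(m,K)\le\binom nm\tau^md_K^{-(1/2-\zeta)n}\,.
\]
In the dense case with $d_K=p$ we also have $W(m,K)\le\binom nm\tau^m\mathcal E$.
\end{lem}
\begin{proof}
The group $H/K$ is generated by $m$ elements, so by \eqref{dual} the group $K_0\subseteq K^\perp$ has rank at most $m+1$. Hence $\rho\le2m+1+\log_2d_K$. Moreover $m+\log_2d_K\ge1$, since otherwise $H=K=K^\perp$ and $b=0$. This proves the first claim.

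Fix the set of heavy indices. The pairing on $K/K_0$ is perfect, and this group is generated by at most $\log_2d_K$ light coordinates $x_i$. For each of these, record $x_i$ and the vector $(b(x_i,x_j))_j$, which has at most $\eta n+1$ non-zero entries. Pad the list with zero records to length $\lfloor\log_2d_K\rfloor$. The records determine all light coordinates mod $K_0$, so by \eqref{record} there are at most $d_K^{\zeta n}$ possibilities for these residues. Given the residues, there are at most $|H|^m|K_0|^n=|H|^mw^nd_K^{-n/2}$ possibilities for $x$. At least $m\eta n/2$ edges meet the heavy indices, and $|H|\sigma^{\eta n/2}=|H|e^{-4c_1t}\le\tau$ by \eqref{small}. This proves the second claim.

If $d_K=p$, then $K/K_0$ has order $1$ or $p$, so the light indices with $x_i\notin K_0$ form a clique. If this clique has $v$ vertices, there are at most $(pn)^v$ possibilities for the residues, and there are $v(v-1)/2$ further edges. In the dense case we may therefore replace $d_K^{\zeta n}$ by the sum in \eqref{C0}.
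\end{proof}

Next we isolate the tuples that lie almost entirely in one Lagrangian, where we shall use cancellation. For a Lagrangian $L$, let $\mathcal N_L$ be the set of $x\in H^n$ whose image $\bar x\in(H/L)^n$ generates $H/L$ and has at most $m_*$ non-zero coordinates. Put
\[
Z_{H,L}=w^{-n}\sum_{x\in\mathcal N_L}\Phi(x)=\sum_{m\le m_*}Z_{H,L}(m)\,,
\]
where $Z_{H,L}(m)$ collects the terms in which $\bar x$ has exactly $m$ non-zero coordinates. As in Lemma \ref{count}, only $m\ge\max\{1,\rho/3\}$ can occur.

\begin{lem}\label{localise}
We have $Z_H=\sum_LZ_{H,L}+O(N^{2\rho^2}\mathcal E)$, where $L$ runs over the Lagrangians of $H$.
\end{lem}
\begin{proof}
Let $\mathcal B$ be the set of $x\in H^n$ with all but at most $2m_*$ coordinates in some proper subgroup of a Lagrangian. Such a subgroup has order at most $w/p$, so $w^{-n}|\mathcal B|\le N^{\rho^2}p^{-n}e^{o(n)}$ by \eqref{small}. Thus $\mathcal B$ contributes $O(N^{2\rho^2}p^{-n/2})$ to both $Z_H$ and $\sum_LZ_{H,L}$.

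Outside $\mathcal B$ the sets $\mathcal N_L$ are disjoint, since a tuple in $\mathcal N_L\cap\mathcal N_{L'}$ has all but at most $2m_*$ coordinates in $L\cap L'$. Also, if $x\in\mathcal N_L\setminus\mathcal B$, then its coordinates in $L$ generate $L$, so $x\in H^n_*$.

It remains to bound the contribution of those $x\in H^n_*$ that lie in no $\mathcal N_L$. Their types have $m>m_*$ or $d_K>1$. For each $K$, Lemma \ref{count} gives
\[
\sum_{m>m_*}W(m,K)\le\sum_{m>m_*}(et^{2/3}\tau)^m\ll e^{-c_1nt^{1/3}}\le p^{-n}\,.
\]
Now let $d_K>1$. In the sparse case $\sum_mW(m,K)\le(1+\tau)^n2^{-n/4}\le\mathcal E$, because $\tau=o(1)$. In the dense case $(1+\tau)^n\ll1$, so the same sum is $O(p^{-n/2})$ if $d_K\ge p+1$, and $O(\mathcal E)$ if $d_K=p$.
\end{proof}

Let $\theta_m$ be the supremum of $\PP\{\xi_1g_1+\ldots+\xi_mg_m=g\}$, where $\xi_1,\ldots,\xi_m$ are distinct entries of $X$ above the diagonal, and $g,g_1,\ldots,g_m$ lie in any finite $\ZZ/N$-module $G$, with all $g_i\ne0$. We bound it by the Fourier and H\"older argument of Hal\'asz \cite{Hal}.

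\begin{lem}\label{LO}
We have $\theta_1\le\lambda$, $\theta_2\le\gamma$, and
\[
\theta_m\le\tfrac12\big(1+e^{-(1-\gamma)m}\big)\quad(m\ge1)\,,\qquad\theta_m\le\sigma\lambda+(1-\sigma)/p\quad(m\ge3)\,.
\]
\end{lem}
\begin{proof}
The equation $\xi_1g_1=g$ determines $\xi_1$ modulo some prime $\ell$, so $\theta_1\le\lambda$. In general the probability is at most the average of $\prod_i|\phi_{\xi_i}(\omega(g_i))|$ over $\omega\in\Hom(G,\ZZ/N)$. By H\"older's inequality it suffices to bound $\EE_y|\phi_\xi(y)|^m$, where $y$ is uniform on a non-zero subgroup $G'$ of $\ZZ/N$.

For $m=2$ this average equals $\gamma':=\PP\{(\xi-\xi')G'=0\}\le\gamma$. For $m\ge3$, by \eqref{char} it is at most $1/|G'|+\sigma(\gamma'-1/|G'|)\le\sigma\lambda+(1-\sigma)/p$. Finally, $v(y)=1-|\phi_\xi(y)|^2$ takes values in $[0,2(1-\gamma')]$ on $G'$ and has mean $1-\gamma'$. By convexity, $\EE_y|\phi_\xi(y)|^m\le\EE_ye^{-mv(y)/2}\le\frac12(1+e^{-(1-\gamma')m})$.
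\end{proof}

\begin{lem}\label{lagr}
For every Lagrangian $L$ and every $m\le m_*$,
\begin{equation}\label{factor}
|Z_{H,L}(m)|\le\binom nm|H|^m\theta_m^{n-m}\,.
\end{equation}
In the dense case $\sum_{m\ge3}|Z_{H,L}(m)|\le e^{-cn}\max\{\lambda,p^{-1/2}\}^n$. In the sparse case $\sum_{m\ge m'}|Z_{H,L}(m)|\ll\Delta^{2m'/5}+\mathcal E$ for every $m'\ge1$.
\end{lem}
\begin{proof}
Fix $\bar x$ with support $I$ of size $m$, and a lift $x$. All the lifts are $x+y$ with $y\in L^n$. Since $b$ vanishes on $L\times L$,
\[
X[x+y]=X[x]+\sum_j\omega_j(y_j)\,,\qquad\omega_j=\xi_{jj}\,q|_L+\sum_{i\in I}\xi_{ij}\,b(x_i,\cdot)\in\Hom(L,\ZZ/N)\,.
\]
As $|L|=w$, orthogonality gives
\begin{equation}\label{rows}
\Big|w^{-n}\sum_{y\in L^n}\Phi(x+y)\Big|\le\PP\{\omega_j=0\text{ for all }j\}\le\prod_{j\notin I}\PP\{\omega_j=0\}\,.
\end{equation}
The last step holds because the $\omega_j$ with $j\notin I$ involve disjoint sets of entries. For $i\in I$ we have $x_i\notin L^\perp$, so $b(x_i,\cdot)$ is non-zero on $L$. Conditioning on $\xi_{jj}$ shows that each factor is at most $\theta_m$. Summing over $\bar x$ gives \eqref{factor}.

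In the dense case $1-\sigma\gg1$, so Lemma \ref{LO} gives $\theta_m\le(1-c)\max\{\lambda,p^{-1/2}\}$ for $m\ge3$. The claim follows from \eqref{small} and $m_*=o(n)$.

In the sparse case put $a=\log(1/\lambda)$ and $\delta=n\lambda^n\le\Delta$. Then $an=\log(n/\delta)\ge1$ and $a(1-3a/2)\le\eps\lambda\le a$. As $\lambda\ge1/2$, we have $\gamma\le\lambda^2+\eps^2=1-2\eps\lambda$. So by Lemma \ref{LO},
\[
\theta_m\le\tfrac12\big(1+e^{-2\eps\lambda m}\big)=e^{-\eps\lambda m}\cosh(\eps\lambda m)\le e^{-am(1-2am)}\,.
\]
If $am>1/12$, then $\theta_m\le\frac12(1+e^{-1/12})\le e^{-1/25}$. By \eqref{small}, these terms contribute at most $e^{-n/25+o(n)}\le\mathcal E$ in total. If $am\le1/12$, we use $n-m\ge n(1-am)$ to get
\[
\binom nm\theta_m^{n-m}\le\Big(\frac{en}m\Big(\frac\delta n\Big)^{1-3am}\Big)^m\le\Big(\frac em\,n^{3am}\delta^{3/4}\Big)^m\,.
\]
We claim that $n^{3am}\le2m\delta^{-1/4}$. Since $n^{3am}\le n^{1/4}$, this is clear if $\delta\le1/n$ or $m\ge n^{1/4}$. Otherwise $a\le2\log n/n$ and $m<n^{1/4}$, so $n^{3am}\le2$. Therefore $|Z_{H,L}(m)|\le(2e|H|\delta^{1/2})^m$. This is at most $\Delta^{2m/5}$, because $\log|H|=o(D)$. Summing over $m\ge m'$ completes the proof.
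\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{factor} and Lemma \ref{LO}, the terms $Z_{H,L}(1)$ and $Z_{H,L}(2)$ are $O(|H|n\lambda^n)$ and $O(|H|^2n^2\gamma^n)$. By Lemma \ref{lagr} the terms with $m\ge3$ sum to $o(\Delta)$. So Lemma \ref{localise} gives $Z_H\ll N^{3\rho^2}\Delta$.

For the other bound, suppose first that $n\le e^{c_1t}$. Then $\binom nm\tau^m\le e^{-c_1tm}$. Also $2^{-n/4}\le e^{-c_1t}$, as $c_1\le1/8$. So Lemma \ref{count} gives $W(m,K)\le e^{-c_1t(m+\log_2d_K)}$. Summing over the types that occur,
\[
|Z_H|\ll N^{\rho^2}e^{-c_1t\rho/3}\le N^{\rho^2}\Delta^{c_1\rho/(3p)}\,.
\]
If $n>e^{c_1t}$, then $D\le pt\ll\log n$, and we are in the sparse case. Moreover $\rho D=o(n)$, so $\mathcal E\le\Delta^\rho$. Lemma \ref{localise} and Lemma \ref{lagr} with $m'=\lceil\rho/3\rceil$ now give $Z_H\ll N^{2\rho^2}\Delta^{2\rho/15}$.
\end{proof}

\subsection{Equivalence modulo $N$}

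We prove the following refinement of Theorem \ref{main}.

\begin{thm}\label{expansion}
For every $M\ge1$ there are $\rho_0$ and $\Delta_0>0$, depending only on $N$ and $M$, such that if $\Delta\le\Delta_0$, then every class function $f$ with $|f|\le1$ satisfies
\[
\EE f(X)=\sum_{\rho(H)\le\rho_0}f_HZ_H+O_M(\Delta^M)\,.
\]
The sum has $O_M(1)$ terms, and its coefficients $f_H$ are $O_M(1)$.
\end{thm}
\begin{proof}
Let $k=\lceil3\sqrt{MD}\rceil$, so that $2^{-k^2/4}\le\Delta^M$. As $D\le pn$, we have $k=o(n)$. Take $g,h$ from Proposition \ref{sandwich}, and let $d\asymp k$ bound their degrees. For $\rho=\rho(H)\le d$, that proposition and Lemmas \ref{moments} and \ref{fourier} give
\[
|f_H|\ll e^{C\rho^2}\,,\qquad|h_H|+|f_H-g_H|\ll2^{-k^2/4}e^{C\rho k}\,.
\]
There are at most two reduced forms with $b=0$. They have rank at most $1$ and $|Z_H|\le1$. Proposition \ref{key} applies to all other reduced forms of rank at most $d$, with $B=O(\sqrt M)$. Since $k=o(D)$, it follows that
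\[
\sum_{\rho(H)\le d}\big(|h_H|+|f_H-g_H|\big)|Z_H|\ll2^{-k^2/4}\Big(e^{Ck}+\sum_{\rho\ge1}\big(e^{Ck}\Delta^{c_2}\big)^\rho\Big)\ll\Delta^M\,.
\]
In the last step we used $2^{-k^2/4}\le\Delta^{3M/2}$. Now $|\EE f(X)-\EE g(X)|\le\EE h(X)=\sum_Hh_HZ_H$ and $\EE g(X)=\sum_Hg_HZ_H$. Hence
\[
\EE f(X)=\sum_{\rho(H)\le d}f_HZ_H+O(\Delta^M)\,.
\]
The forms with $\rho_0<\rho(H)\le d$ contribute $\ll\sum_{\rho>\rho_0}(e^{Ck}\Delta^{c_2})^\rho\ll\Delta^{c_2\rho_0/2}$. Take $\rho_0=\lceil2M/c_2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\Delta$ is small. The character attached to $T$ is trivial on the even matrices exactly when all $t_{ij}=0$ for $i<j$ and all $2t_{ii}=0$, that is, when $H_T$ has $b=0$. Such characters have the same mean at $Y$ as at $X$, and all others have mean zero at $Y$. Thus $\EE f(Y)=\sum_{H:\,b=0}f_HZ_H$. By Theorem \ref{expansion} with $M=1$ and Proposition \ref{key}, $\EE f(X)-\EE f(Y)\ll\Delta$ for every class function with $|f|\le1$. This is the first statement.

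Let $N$ be even. The diagonal of $A$ mod $2$ represents the linear form $v\mapsto v\T Av\bmod2$, and $\GL_n(\ZZ/N)$ is transitive on non-zero linear forms mod $2$. So the law of $\cl Y$ given a non-zero diagonal mod $2$ does not depend on that diagonal. The distance from $\cl Y$ to the class of a uniform matrix is therefore $|\PP\{X\text{ is even}\}-2^{-n}|$. Under the stated hypothesis this is at most $\lambda^n$.
\end{proof}

\subsection{$\ZZ_p$-equivalence}

We recall the standard way to lift an equivalence.

\begin{lem}\label{lift}
Let $A\in S_n(\ZZ_\ell)$ be non-singular. Suppose that $\ell^kA^{-1}$ is integral and divisible by $\ell$ if $\ell$ is odd, or by $8$ if $\ell=2$. Then $\cl A$ is the full preimage of the class of $A$ mod $\ell^k$.
\end{lem}
\begin{proof}
Invertible matrices mod $\ell^k$ lift to $\GL_n(\ZZ_\ell)$, so it suffices to show that $A+E\sim A$ for symmetric $E\equiv0\bmod\ell^k$. The binomial series $U=(1+A^{-1}E)^{1/2}$ converges to an integral matrix congruent to $1$ mod $\ell$, and $U\T A=AU$. Hence $U\T AU=AU^2=A+E$.
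\end{proof}

Corollary \ref{formula} follows at once from this lemma, Theorem \ref{main} and \eqref{kov}.

\begin{proof}[Proof of Theorem \ref{threshold}]
Condition \eqref{cond} is equivalent to $n(1-\eps_n)^n\to0$. We first note that
\begin{equation}\label{implies}
n\lambda^n\to0\quad\text{implies}\quad\Delta\to0\,.
\end{equation}
Indeed, if $\eps\ge n^{-1/2}$ then $n^2\gamma^n\le n^2e^{-\sqrt n}$. Otherwise $\gamma\le\lambda^2+\eps^2\le\lambda^2(1+4/n)$ for large $n$, and $n^2\gamma^n\le e^4(n\lambda^n)^2$.

Assume \eqref{cond}, fix $k\ge3$, and let $N=\prod_{\ell\in P}\ell^k$. If $N$ is even, then $\PP\{X_n\text{ is even}\}\le(1-\eps_n)^n\to0$. So by Theorem \ref{main}, the last paragraph of its proof, and \eqref{implies}, the distance between the class of $X_n$ mod $N$ and the class of a uniform matrix tends to $0$.

Lemma \ref{lift} applies to $A$ at $\ell$ unless $Av\equiv0\bmod\ell^{k-2}$ for some primitive $v$. For Haar random $A$ the vector $Av$ is uniform. A union bound over $v$ mod $\ell^{k-2}$, up to units, bounds the probability of this exception by $2\ell^{2-k}$. Hence the upper limit of the distance in the theorem is at most $\sum_{\ell\in P}2\ell^{2-k}$. Let $k\to\infty$.

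Conversely, let the entries be identically distributed, and suppose that $n(1-\eps_n)^n\ge\delta>0$ along a subsequence. We may assume that the probability $1-\eps_n$ is always attained at the same prime $\ell$. Mark the entries on and above the diagonal independently with probability $(\delta/n)^{1/n}$, in such a way that marked entries lie in one most likely residue class mod $\ell$, and extend the marks by symmetry. The number of fully marked rows has $m$-th factorial moment
\[
n(n-1)\cdots(n-m+1)\,(\delta/n)^{m-m(m-1)/(2n)}\to\delta^m\,,
\]
so it is asymptotically Poisson with mean $\delta$. These rows are equal mod $\ell$. Thus $\PP\{\nu_\ell(X_n)\ge v\}\ge e^{-\delta}\delta^{v+1}/(v+1)!-o(1)$. For a large fixed $v$ this exceeds the Haar bound \eqref{tail} by a positive constant.
\end{proof}

\section{Application to the determinant}

We now extract the leading term from Theorem \ref{expansion} and prove Theorem \ref{sharp}. Let $N=p$ be an odd prime, so that the reduced forms are the non-degenerate quadratic spaces over $\FF_p$. Let $f$ be the indicator function of the class $\{\chi(\det A)=s\}$, so that $\EE_\mu f=\pi_n/\alpha_n^s\asymp1$ by \eqref{kov}. In both parts of the theorem $\Delta\to0$, by \eqref{implies}. Theorem \ref{expansion} with $M=2$ gives
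\begin{equation}\label{det}
P_n=\EE_\mu f+\sum_{1\le\rho(H)\le\rho_0}f_HZ_H+O(\Delta^2)\,.
\end{equation}

\subsection{Zero rows and proportional rows}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Here $\mathcal E=o(\Delta)$ and $\Delta\asymp n\lambda^n+n^2\gamma^n$. By Lemmas \ref{localise} and \ref{lagr}, each form in \eqref{det} satisfies
\[
Z_H=\sum_L\big(Z_{H,L}(1)+Z_{H,L}(2)\big)+o(\Delta)\,.
\]
Only Lagrangians with $\dim H/L\le2$ contribute. If $\dim H/L=2$, the two non-zero coordinates of $\bar x$ are linearly independent. Each factor in \eqref{rows} is then at most $\lambda^2$, and the contribution is $O(n^2\lambda^{2n})=o(\Delta)$.

This leaves the hyperbolic plane $H$, with $q(u,v)=uv$ and $X[x]=u\T Xv$. Its two Lagrangians contribute equally, and $p^{-n}\sum_u\EE\,\psi(u\T Xv)=\PP\{Xv=0\}$. Hence
\[
Z_H=2(p-1)\Pi+o(\Delta)\,,
\]
where $\Pi\ll\Delta$ is the expected number of lines in $\ker X$ spanned by a vector with at most two non-zero coordinates.

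On invertible matrices $\Gamma_H=p^\nu=1$. In \eqref{mobius} each of the two isotropic lines contributes $-1$, and the other proper subgroups contribute $O(p^{-n/2})$. So $\Gamma_H^*=-1+o(1)$ on the support of $f$. As $|\Aut H|=2(p-1)$, formula \eqref{coef} gives $2(p-1)f_H=-\EE_\mu f+o(1)$. Therefore
\[
P_n=\frac{\pi_n}{\alpha_n^s}(1-\Pi)+o(\Delta)\,.
\]
The vectors $e_i$ and $e_i-e_j$ show that $\Pi\ge n\PP\{\xi=0\}^n+\binom n2p^{-2}\gamma^{n-2}$, which is $\gg\Delta$ under either hypothesis. For uniform signs and $p\ge5$ we have $\lambda=\gamma=1/2>p^{-1/2}$. Only the vectors $e_i\pm e_j$ contribute, each with probability $2^{-n}$, so $\Pi=n(n-1)2^{-n}$.
\end{proof}

\subsection{The bias of the signature}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
We are in the dense case, and $n^2\lambda^n+\Delta^2\ll p^{-n/2}$. We claim that $Z_H\ll p^{-n/2}$ for $2\le\rho(H)\le\rho_0$. The terms $Z_{H,L}$ obey this bound by Lemmas \ref{LO} and \ref{lagr}. So do all the errors in the proof of Lemma \ref{localise}, except possibly those from types with $d_K=p$. Such a type has $m\ge1$, since $m=0$ would give $K=H$ and $d_K=p^\rho$. By Lemma \ref{count} these types contribute $\ll n\tau\mathcal E\ll p^{-n/2}$, which proves the claim.

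There remain the two forms $q(z)=az^2$ of rank one, with $\chi(a)=\pm1$. Since $\phi_\xi(y)=u$ for all $y\ne0$, both have
\[
Z_H=Z:=p^{-n/2}\sum_{v\ge1}\binom nv(p-1)^vu^{v(v+1)/2}\,.
\]
Let $n$ be even. Diagonalising $A$ and using the classical quadratic Gauss sum, we find that $\Gamma_H(A)=s\chi(-1)^{n/2}$ on the support of $f$, for both forms. Also $\Gamma_H^*=\Gamma_H-p^{-n/2}$ and $|\Aut H|=2$. By \eqref{coef} and \eqref{det},
\[
P_n-\frac{\pi_n}{\alpha_n^s}=\Big(s\chi(-1)^{n/2}\frac{\pi_n}{\alpha_n^s}+o(1)\Big)Z+O(p^{-n/2})\,.
\]
For $v=\lfloor\log n/(2\log(1/u))\rfloor$ and large $n$, the $v$-th term of the sum defining $Z$ is at least $(nu^{(v+1)/2}/v)^v\ge n^{v/2}$. This completes the proof.
\end{proof}

\begin{thebibliography}{CJMS25}

\bibitem[CJMS25]{CJMS} M.~Campos, M.~Jenssen, M.~Michelen, and J.~Sahasrabudhe. The singularity probability of a random symmetric matrix is exponentially small. \emph{J. Amer. Math. Soc.} 38, 2025.

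\bibitem[FJSS21]{FJSS} A.~Ferber, V.~Jain, A.~Sah, and M.~Sawhney. Random symmetric matrices: rank distribution and irreducibility of the characteristic polynomial. arXiv:2106.04049.

\bibitem[Hal77]{Hal} G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8, 1977.

\bibitem[Hod24]{Hod} E.~Hodges. The distribution of sandpile groups of random graphs with their pairings. \emph{Trans. Amer. Math. Soc.} 377, 2024.

\bibitem[JLY26]{JLY} J.~Jung, J.~Lee, and M.~Yu. Sharp threshold for universality of cokernels of classical random matrix models over the $p$-adic integers. arXiv:2603.12879.

\bibitem[Kov20]{Kov} V.~Kovaleva. On the distribution of equivalence classes of random symmetric $p$-adic matrices. arXiv:2008.10732.

\bibitem[Lvo26]{Lvov} N.~Lvov. Universality results for random matrices over finite local rings. arXiv:2601.10821.

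\bibitem[O'M57]{OM} O.~T.~O'Meara. Local characterization of integral quadratic forms by Gauss sums. \emph{Amer. J. Math.} 79, 1957.

\bibitem[Ope26]{OAI} OpenAI. The sharp exponential rate of singularity for symmetric Bernoulli matrices. Preprint, github.com/openai/math, 2026.

\bibitem[Sch18]{Sch} K.-U.~Schmidt. Quadratic and symmetric bilinear forms over finite fields and their association schemes. arXiv:1803.04274.

\bibitem[She26]{Shen} J.~Shen. Quantitative universality for cokernels of matrices with symmetries. arXiv:2601.09704.

\bibitem[Woo17]{Wood} M.~M.~Wood. The distribution of sandpile groups of random graphs. \emph{J. Amer. Math. Soc.} 30, 2017.

\end{thebibliography}

\end{document}
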